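\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dimension approximation for hyperbolic SRB measures]
{A short proof of dimension approximation for hyperbolic SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37C45, 37D25, 37D20}
\keywords{Hausdorff dimension, SRB measures, horseshoes}

\begin{abstract}
Let $\mu$ be a hyperbolic ergodic SRB measure of a $C^{1+\alpha}$ diffeomorphism. Wang, Qu and Cao showed that $\mu$ is approximated by horseshoes whose unstable slices have almost full Hausdorff dimension, and that the dimension of the horseshoes converges to that of $\mu$ when the stable direction is one-dimensional. We give short proofs of both theorems. In the second one we allow a single negative Lyapunov exponent of any multiplicity.

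Both proofs rest on one volume count inside an unstable disc. They use neither topological pressure nor any regularity of the holonomies.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the two main theorems of Wang, Qu and Cao \cite{WQC}. Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian manifold $M$, and $\mu$ is an ergodic $f$-invariant probability measure. We assume that $\mu$ is \emph{hyperbolic}, with distinct Lyapunov exponents
\[
\lambda_1>\dots>\lambda_\ell>0>\lambda_{\ell+1}>\dots>\lambda_k
\]
of multiplicities $m_1,\dots,m_k$. Its unstable manifolds then have dimension $u=m_1+\dots+m_\ell$. One calls $\mu$ an \emph{SRB measure} if its conditional measures on the unstable manifolds are absolutely continuous. In that case Pesin's entropy formula holds, by Ledrappier and Strelcyn \cite{LS}:
\begin{equation}\label{pesin}
h_\mu(f)=m_1\lambda_1+\dots+m_\ell\lambda_\ell .
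\end{equation}

By the work of Katok \cite{Katok}, a hyperbolic measure of positive entropy is approximated by horseshoes carrying almost all of its entropy. Avila, Crovisier and Wilkinson \cite{ACW} gave a version in which the Lyapunov exponents are approximated too. For an SRB measure on a surface, Mendoza \cite{Mendoza} obtained horseshoes whose unstable slices have dimension close to one. S\'anchez-Salas \cite{S1} stated the analogue in higher dimension. Wang, Qu and Cao \cite{WQC} reported an error in his argument and established the result by another method, in the following form.

\begin{Main}\label{A}
If $\mu$ is a hyperbolic ergodic SRB measure of $f$, then there are horseshoes $\Lambda_n$ with $u$-dimensional unstable manifolds, and ergodic measures $\mu_n$ on $\Lambda_n$, such that $\mu_n\to\mu$ in the weak$^*$ topology and
\[
\lim_{n\to\infty}\ \sup_{x\in\Lambda_n}\bigl|\dim_H\bigl(\Lambda_n\cap W^u_{\mathrm{loc}}(x)\bigr)-u\bigr|=0 .
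\]
\end{Main}

One may also ask about the dimension of the whole horseshoe. On a surface it is the sum of the dimensions of the two slices, and the formulas of McCluskey and Manning \cite{MM} and Young \cite{Y} show that it converges to $\dim_H\mu$. Cao, Wang and Zhao \cite{CWZ} extended this to measures with one positive and one negative exponent. These arguments use Lipschitz holonomies, which are not available in general. The second theorem of \cite{WQC} is the case $m_k=1$ of the following statement.

\begin{Main}\label{B}
If $\mu$ is a hyperbolic ergodic SRB measure of $f$ with only one negative Lyapunov exponent, that is, $k=\ell+1$, then the horseshoes in Theorem \ref{A} can be chosen so that
\[
\lim_{n\to\infty}\dim_H\Lambda_n=\dim_H\mu .
\]
\end{Main}

The proof in \cite{WQC} builds on Cao, Pesin and Zhao \cite{CPZ}. For each iterate $f^{2^n}$ it solves Bowen's equation for a singular-value potential and applies the $u$-Gibbs property \cite{CliPZ} to the equilibrium state. It then inscribes in each cylinder a box adapted to the dominated splitting, passes to a super-additive pressure as $n\to\infty$, and locates the zero of that pressure.

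Our observation is that, near full dimension, the shape of a cylinder does not matter: its volume and its diameter suffice. Write $h=h_\mu(f)$ and ignore small errors in the exponents. An unstable disc pulled back $n$ times has diameter at most $r=e^{-n\lambda_\ell}$ and, by \eqref{pesin}, volume $e^{-nh}$. So an unstable ball of radius $r$ meets at most $r^ue^{nh}$ cylinders of length $n$. The measure of maximal entropy gives mass $e^{-nh}$ to each of them, hence mass at most $r^u$ to the ball. This yields Theorem \ref{A}. The estimate is uniform over the unstable leaves, and integrating it gives the lower bound in Theorem \ref{B}. The upper bound is a direct covering. From nonuniform theory we quote only results that \cite{WQC} also quotes: formula \eqref{pesin}, Katok's horseshoes and, for Theorem \ref{B}, the formula for $\dim_H\mu$.

Counting cylinders by volume is not new. It is one step of \cite[Lemma 6.1]{CPZ} and \cite[\S3.1.1]{WQC}, and our Lemma \ref{key} performs that step at the one scale where whole cylinders fit into the ball, so that no boxes are needed. The volume bound we use is a weak form of the volume lemma of Bowen and Ruelle \cite{BR}. Volume methods for non-conformal dimension estimates also appear in Horita and Viana \cite{HV}, in Shafikov and Wolf \cite{SW}, and in a preprint of S\'anchez-Salas \cite{S2} that addresses the error in \cite{S1}. The integration over leaves is the usual Fubini argument for products and slices of fractals; compare \cite[Chapter 7]{F}.

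Section 2 collects standard facts on dimension and on horseshoes. The two theorems are proved in Section 3.

\section{Preliminaries}

\subsection{Dimension of sets and measures}
We write $B(z,r)$ for the ball in $M$ and $\dim_HZ$ for the Hausdorff dimension of a set $Z$. For a measure, $\dim_H\mu=\inf\{\dim_HZ:\mu(Z)=1\}$. Lower bounds will come from the mass distribution principle \cite[Chapter 4]{F}.

\begin{Prop}\label{mdp}
Let $\nu$ be a Borel probability measure with $\nu(Z)=1$. If $\nu(B(z,r))\le Cr^t$ for all $z\in Z$ and $0<r\le r_0$, where $C,r_0>0$ are constants, then $\dim_HZ\ge t$.
\end{Prop}

The next result is needed only for Theorem \ref{B}. For $*\in\{u,s\}$, let $\mu^*_x$ be the conditional measures of $\mu$ for a measurable partition subordinate to the unstable, respectively stable, manifolds, and let $B^*(x,r)$ be the ball in the leaf of $x$.

\begin{Thm}[\cite{LY,BPS}]\label{LYBPS}
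For a hyperbolic ergodic measure $\mu$ of a $C^{1+\alpha}$ diffeomorphism, the limits
\[
d^*=\lim_{r\to0}\frac{\log\mu_x^*(B^*(x,r))}{\log r},\qquad *\in\{u,s\},
\]
exist and are constant $\mu$-almost everywhere, and $\dim_H\mu=d^u+d^s$. If $\lambda_k$ is the only negative exponent, then $d^s=h_\mu(f)/|\lambda_k|$.
\end{Thm}

The paper \cite{LY} assumes that $f$ is $C^2$; for $C^{1+\alpha}$ see \cite{BPS,Brown}.

\subsection{Horseshoes, coding and the Parry measure}\label{horseshoes}
A \emph{horseshoe} is an infinite, totally disconnected, transitive, locally maximal hyperbolic set $\Lambda$. Let $T_\Lambda M=E^u\oplus E^s$ be its hyperbolic splitting. We only consider horseshoes with $\dim E^u=u$, and we put $H=h_{\mathrm{top}}(f|_\Lambda)$. For $x\in\Lambda$ set
\[
W^u_\beta(x)=\{w\in M: d(f^jw,f^jx)\le\beta\text{ for all }j\le0\},
\]
and define $W^s_\beta(x)$ in the same way with $j\ge0$. The local unstable manifold $W^u_{\mathrm{loc}}(x)$ is $W^u_\beta(x)$ for a small $\beta>0$. Our dimension bounds hold for every such $\beta$.

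From now on $C$ denotes a positive constant whose value may change at each occurrence. It may depend on $\Lambda$ and on the choices made for $\Lambda$, such as $\beta$, but never on points, on the time $n$ or on the radius $r$.

By the stable manifold theorem \cite[Chapter 6]{Shub}, for small $\beta$ the set $W^u_\beta(x)$ is a neighborhood of $x$, of uniform size, in an embedded $C^1$ disc tangent to $E^u(x)$ at $x$. These discs depend continuously on $x\in\Lambda$ in the $C^1$ topology. The same holds for $W^s_\beta(x)$ and $E^s(x)$. Let $\vol$ denote $u$-dimensional volume. By compactness of $\Lambda$,
\begin{equation}\label{discs}
\vol W^u_\beta(x)\ge C^{-1},\qquad
\vol\bigl(W^u_\beta(x)\cap B(z,r)\bigr)\le Cr^u\quad(z\in M,\ r>0),
\end{equation}
and for $r\le1$ one can cover $W^u_\beta(x)$ by at most $Cr^{-u}$ balls of radius $r$.

The map $f|_\Lambda$ is topologically conjugate to a topological Markov chain with an irreducible $0$--$1$ matrix $A$, whose spectral radius is $e^H$; see \cite[\S18.7]{KH}. We identify $x\in\Lambda$ with its code $(x_j)_{j\in\mathbb Z}$, so that $(fx)_j=x_{j+1}$. The rectangles $\{x:x_0=i\}$ are disjoint compact sets. After recoding by longer blocks, we may assume that their diameters are at most $\beta/2$. We then fix $0<\delta\le\beta/2$ such that distinct rectangles are more than $2\delta$ apart. Put
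\[
[x]_p^q=\{y\in\Lambda:y_j=x_j\text{ for }p\le j\le q\},\qquad
U(x)=\{y\in\Lambda:y_j=x_j\text{ for }j\le0\},
\]
and note that $U(x)\subset\Lambda\cap W^u_{\beta/2}(x)$.

Let $v$ be a positive vector with $Av=e^Hv$. Since $A^nv=e^{nH}v$, there are at most $Ce^{nH}$ cylinders $[x]_{-n}^0$. The \emph{Parry measure} $\nu$ \cite{Parry} is the stationary Markov measure with transition probabilities $e^{-H}A_{ij}v_j/v_i$. It is ergodic. Let $\nu_x$ be the probability measure on $U(x)$ obtained by running this chain forward from the symbol $x_0$. Along an admissible word $i_0\dots i_n$ the transition probabilities multiply to $e^{-nH}v_{i_n}/v_{i_0}$. This and the Markov property give, for all $x,y\in\Lambda$ and $n\ge0$,
\begin{equation}\label{parry}
\nu_x([y]_0^n)\le Ce^{-nH},\qquad \nu([y]_{-n}^0)\le Ce^{-nH},\qquad \nu=\int\nu_x\,d\nu(x).
\end{equation}

\subsection{Horseshoes approximating a hyperbolic measure}
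We use Katok's theorem in the form given in \cite[Theorem 3.3]{ACW}.

\begin{Thm}[\cite{Katok,ACW}]\label{katok}
Let $\mu$ be a hyperbolic ergodic measure of $f$ with $h_\mu(f)>0$. Given $\varepsilon>0$ and a weak$^*$ neighborhood $\mathcal V$ of $\mu$, there is a horseshoe $\Lambda$ such that:
\begin{enumerate}
\item $h_{\mathrm{top}}(f|_\Lambda)>h_\mu(f)-\varepsilon$;
\item every invariant probability measure on $\Lambda$ belongs to $\mathcal V$;
\item there are a continuous invariant splitting $T_\Lambda M=E_1\oplus\dots\oplus E_k$, with $\dim E_i=m_i$, and an integer $N_0\ge1$ such that every unit vector $\xi\in E_i$ satisfies
\[
e^{N_0(\lambda_i-\varepsilon)}\le\|Df^{N_0}\xi\|\le e^{N_0(\lambda_i+\varepsilon)} .
\]
\end{enumerate}
\end{Thm}

\section{Proof of the main results}

In the four lemmas below, $\Lambda$ is a horseshoe with the notation of Section \ref{horseshoes}, and $a,J,b,c$ are positive numbers such that, for some $N\ge1$ and all $x\in\Lambda$,
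\begin{equation}\label{rates}
\begin{aligned}
\|D_xf^{-N}|_{E^u}\|&<e^{-Na},&\qquad |\det(D_xf^{-N}|_{E^u})|&>e^{-NJ},\\
\|D_xf^{N}|_{E^s}\|&<e^{-Nb},&\qquad \|D_xf^{-N}\|&<e^{Nc}.
\end{aligned}
\end{equation}
Only $a$ and $J$ matter for Theorem \ref{A}. We set
\[
t=u-\frac{J-H}{a}.
\]

\subsection{Proof of Theorem \ref{A}}
We first bound the dimension of the unstable slices of any horseshoe, and then apply the bound to the horseshoes of Theorem \ref{katok}.

\subsubsection{Lower bound on a local unstable leaf}
The first lemma is the routine passage from \eqref{rates} to nearby points.

\begin{Lem}\label{near}
For every sufficiently small $\rho>0$ there is $C$ such that, for all $x,y\in\Lambda$ and $n\ge0$:
\begin{enumerate}
\item $d(f^{-n}w,f^{-n}x)\le Ce^{-na}$ for $w\in W^u_\rho(x)$;
\item $\vol f^{-n}(W^u_\rho(x))\ge C^{-1}e^{-nJ}$;
\item $d(f^nw,f^nx)\le Ce^{-nb}$ for $w\in W^s_\rho(x)$;
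\item $d(f^{-n}y,f^{-n}x)\le Ce^{nc}d(y,x)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The inequalities \eqref{rates} are strict, $\Lambda$ is compact, and the local discs are tangent to $E^u$ and $E^s$ and vary continuously in the $C^1$ topology. Hence, for small $\rho$ and all $x\in\Lambda$,
\begin{align*}
d(f^{-N}w,f^{-N}x)&\le e^{-Na}d(w,x)&&\text{if }w\in W^u_\rho(x),\\
|\det(D_wf^{-N}|_{T_wW^u_\rho(x)})|&\ge e^{-NJ}&&\text{if }w\in W^u_\rho(x),\\
d(f^Nw,f^Nx)&\le e^{-Nb}d(w,x)&&\text{if }w\in W^s_\rho(x),\\
d(f^{-N}w,f^{-N}x)&\le e^{Nc}d(w,x)&&\text{if }d(w,x)\le\rho.
\end{align*}
Iterate these bounds $\lfloor n/N\rfloor$ times; the remaining steps, fewer than $N$, cost a constant factor. The first three can always be iterated, since $f^{-1}W^u_\rho(x)\subset W^u_\rho(f^{-1}x)$ and $fW^s_\rho(x)\subset W^s_\rho(fx)$. With \eqref{discs} they give (1)--(3). The last can be iterated if $e^{nc}d(y,x)\le\rho$. Otherwise (4) holds with $C=\diam\Lambda/\rho$.
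\end{proof}

We take $\beta$ so small that Lemma \ref{near} holds for every $\rho\le\beta$, in particular for $\rho=\delta$. The next lemma is the main estimate.

\begin{Lem}\label{key}
For all $x\in\Lambda$, $z\in M$ and $0<r\le1$,
\[
\nu_x(B(z,r))\le Cr^t .
\]
Consequently $t\le\dim_H(\Lambda\cap W^u_\beta(x))\le u$ for every $x\in\Lambda$, and $H\le J$.
\end{Lem}

\begin{proof}
Choose $n\ge0$ with $e^{-(n+1)a}<r\le e^{-na}$. Let $Y\subset U(x)\cap B(z,r)$ contain exactly one point from each cylinder $[\,\cdot\,]_0^n$ that meets $U(x)\cap B(z,r)$. For $y\in Y$ put
\[
D_y=f^{-n}\bigl(W^u_\delta(f^ny)\bigr)=\{w\in M:d(f^jw,f^jy)\le\delta\text{ for all }j\le n\}.
\]
These sets are pairwise disjoint. Indeed, the orbits of two different points of $Y$ lie in different rectangles at some time $0\le j\le n$, and at that time they are more than $2\delta$ apart.

Since $y\in W^u_{\beta/2}(x)$ and $\delta\le\beta/2$, we have $D_y\subset W^u_\beta(x)$. By Lemma \ref{near}(1), $D_y$ lies within distance $Ce^{-na}$ of $y$, so $D_y\subset B(z,Cr)$. Comparing volumes by Lemma \ref{near}(2) and \eqref{discs}, we get
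\[
\#Y\cdot C^{-1}e^{-nJ}\le\sum_{y\in Y}\vol D_y\le\vol\bigl(W^u_\beta(x)\cap B(z,Cr)\bigr)\le Cr^u .
\]
The measure $\nu_x$ is carried by $U(x)$, so \eqref{parry} and the choice of $n$ give
\[
\nu_x(B(z,r))\le\#Y\cdot Ce^{-nH}\le Cr^ue^{n(J-H)}\le Cr^{u-(J-H)/a}=Cr^t .
\]

Proposition \ref{mdp} now yields $\dim_H(\Lambda\cap W^u_\beta(x))\ge t$. This set lies in a $u$-dimensional disc, so its dimension is at most $u$. In particular $t\le u$, which means $H\le J$.
\end{proof}

\subsubsection{Proof of the theorem}\label{choice}
Write $h=h_\mu(f)$, which is positive by \eqref{pesin}. Let $0<2\varepsilon<\min\{\lambda_\ell,|\lambda_{\ell+1}|\}$, and let $\mathcal V$ be the $\varepsilon$-ball about $\mu$ in a fixed metric for the weak$^*$ topology. Let $\Lambda_\varepsilon$ be the horseshoe given by Theorem \ref{katok}. Its hyperbolic splitting is $E^u=E_1\oplus\dots\oplus E_\ell$ and $E^s=E_{\ell+1}\oplus\dots\oplus E_k$, so $\dim E^u=u$.

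By invariance, the bounds in Theorem \ref{katok}(3) hold for every multiple $N$ of $N_0$. As the splitting is continuous on a compact set, there is a constant $K$, independent of $N$, such that on $\Lambda_\varepsilon$
\begin{align*}
\|Df^{-N}|_{E^u}\|&\le Ke^{-N(\lambda_\ell-\varepsilon)},&
|\det(Df^{-N}|_{E^u})|&\ge K^{-1}e^{-N(h+u\varepsilon)},\\
\|Df^{N}|_{E^s}\|&\le Ke^{-N(|\lambda_{\ell+1}|-\varepsilon)},&
\|Df^{-N}\|&\le Ke^{N(|\lambda_k|+\varepsilon)}.
\end{align*}
For the determinant we used $\sum_{i\le\ell}m_i(\lambda_i+\varepsilon)=h+u\varepsilon$, which is \eqref{pesin}. Taking $N$ with $e^{N\varepsilon}>K$, we obtain \eqref{rates} with
\begin{equation}\label{values}
a=\lambda_\ell-2\varepsilon,\quad J=h+(u+1)\varepsilon,\quad
b=|\lambda_{\ell+1}|-2\varepsilon,\quad c=|\lambda_k|+2\varepsilon .
\end{equation}
Since $H>h-\varepsilon$, Lemma \ref{key} gives, for every $x\in\Lambda_\varepsilon$,
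\begin{equation}\label{slice}
u-\frac{(u+2)\varepsilon}{\lambda_\ell-2\varepsilon}\le t\le\dim_H\bigl(\Lambda_\varepsilon\cap W^u_{\mathrm{loc}}(x)\bigr)\le u .
\end{equation}
The Parry measure of $\Lambda_\varepsilon$ is ergodic and belongs to $\mathcal V$. Letting $\varepsilon\to0$ along a sequence proves Theorem \ref{A}. \qed

\subsection{Lower and upper bounds for the dimension of the horseshoe}
We return to an arbitrary horseshoe satisfying \eqref{rates}.

\begin{Lem}\label{lower}
$\dim_H\Lambda\ge t+H/c$.
\end{Lem}

\begin{proof}
Let $C_0$ be the constant in Lemma \ref{near}(4). Given $z\in\Lambda$ and $0<r\le\min\{1,\delta/C_0\}$, let $n\ge0$ be the largest integer with $C_0e^{nc}r\le\delta$. Every $y\in\Lambda\cap B(z,r)$ satisfies $d(f^{-j}y,f^{-j}z)\le\delta$ for $0\le j\le n$, and therefore lies in $[z]_{-n}^0$. The points of $U(x)$ have the same past as $x$, so $\nu_x(B(z,r))=0$ unless $x\in[z]_{-n}^0$. By \eqref{parry}, Lemma \ref{key} and the maximality of $n$,
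\[
\nu(B(z,r))=\int_{[z]_{-n}^0}\nu_x(B(z,r))\,d\nu(x)\le Ce^{-nH}r^t\le Cr^{t+H/c}.
\]
Proposition \ref{mdp} finishes the proof.
\end{proof}

\begin{Lem}\label{upper}
$\dim_H\Lambda\le u+H/b$.
\end{Lem}

\begin{proof}
Let $x\in\Lambda$ and $y\in[x]_{-n}^0$. Since $x_0=y_0$, there is a point $w\in U(x)$ with $w_j=y_j$ for $j\ge0$. Then $w_j=y_j$ for all $j\ge-n$, so $f^{-n}w\in W^s_\beta(f^{-n}y)$, and $d(w,y)\le Ce^{-nb}$ by Lemma \ref{near}(3). Thus $[x]_{-n}^0$ lies within distance $Ce^{-nb}$ of $W^u_\beta(x)$, and it can be covered by at most $Ce^{nbu}$ balls of radius $Ce^{-nb}$. There are at most $Ce^{nH}$ such cylinders. Hence, for every $n$, at most $Ce^{n(bu+H)}$ balls of radius $Ce^{-nb}$ cover $\Lambda$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
For the horseshoes $\Lambda_\varepsilon$ of Section \ref{choice}, Lemmas \ref{lower} and \ref{upper} give
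\[
t+\frac Hc\le\dim_H\Lambda_\varepsilon\le u+\frac Hb .
\]
Let $\varepsilon\to0$. Then $t\to u$ by \eqref{slice}, and $H\to h$ because $h-\varepsilon<H\le J=h+(u+1)\varepsilon$. As $k=\ell+1$, both $b$ and $c$ tend to $|\lambda_k|$ by \eqref{values}. Therefore
\[
\lim_{\varepsilon\to0}\dim_H\Lambda_\varepsilon=u+\frac{h}{|\lambda_k|}.
\]
The measures $\mu^u_x$ are absolutely continuous on $u$-dimensional manifolds, so $d^u=u$ by Lebesgue's differentiation theorem. Theorem \ref{LYBPS} now shows that the limit equals $\dim_H\mu$. \qed

\begin{thebibliography}{99}

\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, \emph{$C^1$ density of stable ergodicity}, Adv. Math. 379 (2021), 107496; arXiv:1709.04983.

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, \emph{Dimension and product structure of hyperbolic measures}, Ann. of Math. 149 (1999), 755--783.

\bibitem{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

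\bibitem{Brown} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds}, Ergodic Theory Dynam. Systems 42 (2022), 3593--3618.

\bibitem{CPZ} Y. Cao, Ya. Pesin and Y. Zhao, \emph{Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure}, Geom. Funct. Anal. 29 (2019), 1325--1368.

\bibitem{CWZ} Y. Cao, J. Wang and Y. Zhao, \emph{Dimension approximation in smooth dynamical systems}, Ergodic Theory Dynam. Systems 44 (2024), 383--407.

\bibitem{CliPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, \emph{Equilibrium states in dynamical systems via geometric measure theory}, Bull. Amer. Math. Soc. 56 (2019), 569--610.

\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{HV} V. Horita and M. Viana, \emph{Hausdorff dimension of non-hyperbolic repellers I: maps with holes}, J. Stat. Phys. 105 (2001), 835--862.

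\bibitem{Katok} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems 2 (1982), 203--219.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension}, Ann. of Math. 122 (1985), 540--574.

\bibitem{MM} H. McCluskey and A. Manning, \emph{Hausdorff dimension for horseshoes}, Ergodic Theory Dynam. Systems 3 (1983), 251--260.

\bibitem{Mendoza} L. Mendoza, \emph{Ergodic attractors for diffeomorphisms of surfaces}, J. London Math. Soc. 37 (1988), 362--374.

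\bibitem{Parry} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. 112 (1964), 55--66.

\bibitem{S1} F. J. S\'anchez-Salas, \emph{Ergodic attractors as limits of hyperbolic horseshoes}, Ergodic Theory Dynam. Systems 22 (2002), 571--589.

\bibitem{S2} F. J. S\'anchez-Salas, \emph{New bounds for the Hausdorff dimension of a dynamically defined Cantor set}, arXiv:2103.16373.

\bibitem{SW} R. Shafikov and C. Wolf, \emph{Stable sets, hyperbolicity and dimension}, Discrete Contin. Dyn. Syst. 12 (2005), 403--412.

\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{WQC} J. Wang, C. Qu and Y. Cao, \emph{Dimension approximation for diffeomorphisms preserving hyperbolic SRB measures}, arXiv:2202.11395.

\bibitem{Y} L.-S. Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems 2 (1982), 109--124.

\end{thebibliography}

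\end{document}
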